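# Polar sets are the optimal singular sets for the critical polyharmonic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Yang proved that positive solutions of $(-\Delta)^m u=u^{\frac{n+2m}{n-2m}}$ with nonnegative intermediate Laplacians satisfy $u\le C\,d(x,\Lambda)^{-\frac{n-2m}{2}}$ near a singular set $\Lambda$ of upper Minkowski dimension less than $\frac{n-2m}{2}$. We prove this estimate, for every $m$, whenever $\Lambda$ has zero Newtonian capacity. This allows dimension up to $n-2$. The condition is optimal: every compact set of positive capacity has a compact subset for which the estimate fails. For sets of finite $\frac{n-2m}{2}$-dimensional Hausdorff measure, we replace all sign conditions by a positive lower bound on $u$.

## 1. Introduction

Throughout, $m$ is an integer with $1\le m<n/2$, and
$$a=\frac{n-2m}{2},\qquad p=\frac{n+2m}{n-2m},\qquad p'=\frac{n+2m}{4m}.$$
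A *solution* in an open set is a positive $C^{2m}$ function satisfying
$$(-\Delta)^m u=u^p. \tag{1}$$
For solutions defined outside a closed set $\Lambda$, we study the estimate
$$u(x)\le C\,d(x,\Lambda)^{-a}. \tag{E}$$
The exponent cannot be improved, because a multiple of $|x|^{-a}$ is a solution. The usual sign conditions, which are vacuous for $m=1$, are
$$(-\Delta)^s u\ge 0,\qquad 1\le s\le m-1. \tag{S}$$
A set is *polar* if it has zero Newtonian capacity. Compact sets with $\mathcal H^{n-2}(\Lambda)<\infty$ are polar.

### Previous results

For $m=1$, (E) is due to Caffarelli–Gidas–Spruck [CGS] for a point and to Chen–Lin [CL1] for polar sets.

For $m\ge2$, under (S), Jin–Xiong [JX] proved (E) for a point. Du–Yang [DY, Theorem 1.1] proved it for compact sets of upper Minkowski dimension less than $a$, and for smooth closed manifolds of dimension at most $a$. Jin–Yang [JY] allowed a variable coefficient under the same Minkowski restriction. To my knowledge, these are the largest classes of singular sets for which the local estimate was known when $m\geq 2$.

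The role of (S) at an isolated singularity was clarified recently. Huang–Li–Pu [HLP] showed that (S) holds near a nonremovable isolated singularity if and only if $\liminf u>0$ there. For $m=2$, they and Wei–Yang–Yang [WYY] constructed solutions with $\liminf u=0$ for which (E) fails.

### New results

**Theorem A.** *There are constants $c_0,C_0>0$, depending only on $n$ and $m$, with the following property. Let $\Lambda$ be a relatively closed polar subset of $B_2$, and let $u$ be a solution in $B_2\setminus\Lambda$. Suppose that, for some $\delta>0$,*
$$u\ge\delta,\qquad (-\Delta)^su\ge-c_0\delta\quad(1\le s\le m-1)\qquad\text{in }B_2\setminus\Lambda. \tag{2}$$
*Then*
$$u(x)\le C_0\big(d(x,\Lambda)^{-a}+\delta^{-1}\big)\qquad\text{for all }x\in B_1\setminus\Lambda.$$

Let $C_{2m,p'}$ denote the Bessel capacity associated with $W^{2m,p'}(\mathbb R^n)$. Since $n-2mp'=a$, it vanishes on every compact set with $\mathcal H^{a}(\Lambda)<\infty$ [AH, §5.1].

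**Theorem B.** *Let $\Lambda$ be a nonempty compact subset of an open set $\Omega$, and let $u$ be a solution in $\Omega\setminus\Lambda$. Assume one of the following:*

1. *$\Lambda$ is polar and (S) holds.*
2. *$C_{2m,p'}(\Lambda)=0$ and $\liminf_{d(x,\Lambda)\to0}u(x)>0$.*

*Then*
$$\limsup_{d(x,\Lambda)\to0}d(x,\Lambda)^a\,u(x)\le C_0(n,m).$$
*In particular, (E) holds in $\Omega'\setminus\Lambda$ for every $\Omega'\Subset\Omega$.*

**Theorem C.** *Let $\Lambda\subset\mathbb R^n$ be compact.*

1. *If $\Lambda$ is not polar, there are a compact set $K\subset\Lambda$ and a solution $u\in C^\infty(\mathbb R^n\setminus K)$ that satisfies (S) and, for some $c>0$,*
$$u(x)\ge c(1+|x|)^{-2a},\qquad \limsup_{d(x,K)\to0}d(x,K)^a\,u(x)=\infty. \tag{3}$$
*If $\Lambda$ is a closed embedded $C^1$ hypersurface, one can take $K=\Lambda$.*
2. *If $\dim_H\Lambda>n-2m$, there are a compact set $K\subset\Lambda$ and a solution $u\in C^\infty(\mathbb R^n\setminus K)$ that satisfies (3).*

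Call a compact set $K\subset B_{1/2}$ *good* if the conclusion of [DY, Theorem 1.1] holds for it. That is, every solution in $B_2\setminus K$ with (S) satisfies $u\le C\,d(x,K)^{-a}$ in $B_1\setminus K$ for some $C$. Theorems B(1) and C(1) immediately give a characterization.

**Corollary D.** *A compact set in $B_{1/2}$ is polar if and only if all its nonempty compact subsets are good. A smooth closed $k$-dimensional submanifold of $B_{1/2}$ is good if and only if $k\le n-2$.*

Thus the dimension threshold $\frac{n-2m}{2}$ of [DY] is replaced by the optimal threshold $n-2$, with no condition on the Minkowski dimension. Passing to subsets in Corollary D is unavoidable (Remark 6). As far as I know, Theorem C(1) is new even for $m=1$, where it shows that the hypothesis of Chen–Lin is sharp.

Theorem B(2) also contains [DY, Theorem 1.1], and it uses no sign condition. Its lower bound cannot be omitted in general, by [WYY]. For $m\ge2$, Theorem C(2) shows that the lower bound alone does not suffice for all polar sets, in contrast with isolated singularities. I do not determine whether it suffices in the remaining range of dimensions, between $a$ and $2a$.

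### Method and credits

The proofs in [JX, DY] rewrite (1) as a conformally invariant integral equation and use moving spheres. For a large singular set, the representation of $u$ may contain potentials with kernels $|x-z|^{2s-n}$, $s<m$, carried by $\Lambda$. These do not satisfy the required Kelvin comparison.

We instead compare $u$ with a bubble that agrees with it to first order at a local maximum. Normalizing this difference and using nondegeneracy is a familiar device in blow-up analysis; see [CL2]. Our observation is that one can normalize by the *negative part* alone. The mean value inequality then controls the positive part, so no information on the size of $u$ near $\Lambda$ is needed.

The test function argument for Theorem B(2) is of the type used in [BP] and [DY]. Theorem C is proved by gluing infinitely many bubbles, a method going back to Schoen [S]. The balancing condition, that the regular part and its gradient vanish at each centre, is also the one in [HLP, WYY]. Here we achieve it with signed potentials carried by small pieces of $\Lambda$.

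## 2. Preliminaries

Let $I_{2s}$ be the Riesz potential inverting $(-\Delta)^s$, and put $I=I_{2m}$. On nonnegative functions, $I=I_2^m$. Set
$$U(y)=\alpha(1+|y|^2)^{-a},\qquad U_{\xi,\varepsilon}(x)=\varepsilon^{-a}U\Big(\frac{x-\xi}{\varepsilon}\Big),$$
where $\alpha>0$ is the constant for which $U=I(U^p)$. Note that $\int U_{\xi,\varepsilon}^p=C\varepsilon^a$. We write $\operatorname{avg}_D$ for the average over $D$, and $f_\pm=\max(\pm f,0)$.

We use four standard facts.

**(F1) Classification** [CGS, L, WX]. Every solution in $\mathbb R^n$ is a bubble $U_{\xi,\varepsilon}$.

**(F2) Potential theory** [AG, Chapters 4–5]. Let $\Lambda$ be a relatively closed polar subset of a ball $B$. Then $\Lambda$ is Lebesgue null, and every nonnegative superharmonic function in $B\setminus\Lambda$ extends to one in $B$. A nonnegative superharmonic function in $B$ is the Green potential of its Riesz measure plus a nonnegative harmonic function.

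**(F3) Interior estimates.** If $(-\Delta)^m\phi=b\phi$ in $B_2$, with $\phi\in C^{2m}$ and $|b|\le M$, then
$$\|\phi\|_{C^{1,1/2}(B_1)}\le C(n,m,M)\|\phi\|_{L^1(B_2)}.$$

**(F4) Passage to the sphere** (see [B]). Write points of $S^n$ as $\omega=(\omega_0,\omega')$, and let
$$\pi(y)=\frac{(1-|y|^2,\,2y)}{1+|y|^2}.$$
For $V=U_{\xi,\varepsilon}$, put $\pi_V(x)=\pi((x-\xi)/\varepsilon)$. The map $\pi_V$ pushes $V^{p+1}dx$ forward to a fixed multiple $d\omega$ of surface measure. Moreover,
$$I\big(V^p\,(f\circ\pi_V)\big)=V\,(Tf)\circ\pi_V,\qquad Tf(\omega)=c\int_{S^n}\frac{f(\eta)}{|\omega-\eta|^{2a}}\,d\eta, \tag{4}$$
where $c$ is such that $T1=1$. The operator $T$ is symmetric, preserves positivity, and is compact from $L^n(S^n)$ to $C(S^n)$. By the Funk–Hecke formula, its eigenvalue on spherical harmonics of degree $\ell$ is
$$\lambda_\ell=\prod_{i=0}^{\ell-1}\frac{a+i}{a+2m+i}.$$
In particular, $p\lambda_\ell=1$ exactly when $\ell=1$.

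The function $U\circ\pi^{-1}=\alpha\big(\frac{1+\omega_0}{2}\big)^a$ is strictly increasing in $\omega_0$. Hence
$$\kappa_0:=\int_{\mathbb R^n}U^p\,\frac{1-|y|^2}{1+|y|^2}\,dy=\int_{S^n}\frac{\omega_0}{U\circ\pi^{-1}}\,d\omega<0. \tag{5}$$

We need the following form of the well-known nondegeneracy of the bubble.

**Lemma 1.** *Suppose that $(-\Delta)^m\phi=pU^{p-1}\phi$ in $\mathbb R^n$, that $\sup_R\operatorname{avg}_{B_R}|\phi|<\infty$, and that $\phi(0)=0$, $\nabla\phi(0)=0$. Then $\phi\equiv0$.*

*Proof.* We have $U^{p-1}\le C(1+|y|)^{-4m}$. So (F3), rescaled to the balls $B_{|y|/2}(y)$, shows that $\phi$ is bounded. The function $I(U^{p-1})$ is also bounded. Therefore $\phi-I(pU^{p-1}\phi)$ is a bounded entire polyharmonic function, hence a constant $c_1$.

Write $\phi=U\,(g\circ\pi)$. Then $\int|g|\,d\omega=\int|\phi|U^p<\infty$, and (4) gives
$$g-pTg=\frac{c_1}{U\circ\pi^{-1}}.$$
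Integrating against $\omega_0$ gives $c_1\kappa_0=0$, so $c_1=0$. All spherical harmonic components of $g$ of degree other than one therefore vanish, and $g=b_0\omega_0+b'\cdot\omega'$. The conditions at the origin give $b_0=0$ and $b'=0$. ∎

## 3. Proof of Theorem A

Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta$ on $B_2$, and let $G=\mathcal G^m$. For $f\ge0$, extended by zero outside $B_2$, we have $0\le Gf\le If$.

Put $q=\sum_{s=1}^{m-1}\mathcal G^s1$, with $q=0$ if $m=1$. This function is smooth, bounded and nonnegative. It satisfies $(-\Delta)^mq=0$ and $(-\Delta)^sq\ge1$ for $1\le s\le m-1$. Fix $c_0>0$ such that $c_0q\le\frac14$.

**Lemma 2.** *Under the hypotheses of Theorem A, there is a superharmonic function $H\ge\delta$ in $B_2$ such that*
$$u=G(u^p)+H-c_0\delta q\qquad\text{in }B_2\setminus\Lambda. \tag{6}$$
*Moreover, $\delta\le C(n,m)$.*

*Proof.* Put $v_s=(-\Delta)^s(u+c_0\delta q)$ for $0\le s\le m$. By (2), these functions are nonnegative in $B_2\setminus\Lambda$. Also $v_0\ge\delta$ and $v_m=u^p$.

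By (F2), each $v_s$ with $s<m$ extends superharmonically to $B_2$. Its Riesz measure is $v_{s+1}\,dx$ plus a nonnegative measure on $\Lambda$. Apply the Riesz decomposition to $v_0-\delta,v_1,\dots,v_{m-1}$. This gives
$$v_s=\mathcal Gv_{s+1}+h_s,$$
where each $h_s$ is nonnegative and superharmonic, and $h_0\ge\delta$. Successive substitution yields (6), with $H=\sum_{s=0}^{m-1}\mathcal G^sh_s$. Each term of $H$ is finite off $\Lambda$ and superharmonic.

By (6), $u\ge G(u^p)$. So the number $\delta'=\inf_{B_1\setminus\Lambda}u\ge\delta$ satisfies $\delta'\ge(\delta')^p\inf_{B_1}G(\mathbf 1_{B_1})$. This bounds $\delta$. ∎

Suppose that no constant $C_0$ works. Then there are $\Lambda_j,u_j,\delta_j$ satisfying the hypotheses, and points $x_j\in B_1\setminus\Lambda_j$, with
$$u_j(x_j)>j\big(d(x_j,\Lambda_j)^{-a}+\delta_j^{-1}\big).$$

**Step 1: finding a bubble.** Let $r_j=\min\{\frac12d(x_j,\Lambda_j),\frac14\}$. Since $\delta_j\le C$, we have $r_j^au_j(x_j)\to\infty$. Let $\bar x_j$ maximize $(r_j-|x-x_j|)^au_j(x)$ on $\overline B_{r_j}(x_j)$. Put
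$$M_j=u_j(\bar x_j),\qquad \rho_j=\tfrac12(r_j-|\bar x_j-x_j|).$$
Then $M_j\ge u_j(x_j)\ge j/\delta_j$ and $\rho_jM_j^{1/a}\to\infty$. Also $u_j\le2^aM_j$ on $B_{\rho_j}(\bar x_j)$.

By interior $L^q$ and Schauder estimates, a subsequence of $M_j^{-1}u_j(\bar x_j+M_j^{-1/a}y)$ converges in $C^{2m}_{\rm loc}(\mathbb R^n)$. The limit $v\ge0$ satisfies (1) and $v(0)=1$. It is superharmonic, by (2) if $m\ge2$ and by (1) if $m=1$. Hence $v>0$, and $v$ is a bubble by (F1).

A bubble has a strict maximum. So the rescaled functions have local maximum points converging to its centre. Let $\xi_j$ be the corresponding local maximum points of $u_j$, and define $\varepsilon_j$ by $\alpha\varepsilon_j^{-a}=u_j(\xi_j)$. Then $\varepsilon_jM_j^{1/a}$ has a positive finite limit, $|\xi_j|\le\frac32$, and
$$\varepsilon_j^au_j(\xi_j+\varepsilon_j\,\cdot)\to U\ \text{ locally uniformly},\qquad \frac{d(\xi_j,\Lambda_j)}{\varepsilon_j}\to\infty,\qquad \frac{\varepsilon_j^a}{\delta_j}\to0. \tag{7}$$
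Set $V_j=U_{\xi_j,\varepsilon_j}$ and $w_j=u_j-V_j$. By construction,
$$w_j(\xi_j)=0,\qquad\nabla w_j(\xi_j)=0. \tag{8}$$

**Step 2: the negative part controls the difference.** On $\partial B_2$, the function $V_j$ and its derivatives of order at most $2m$ are $O(\varepsilon_j^a)$. Applying Green's formula $m$ times gives $V_j=G(V_j^p)+O(\varepsilon_j^a)$, uniformly in $B_2$. Define
$$P_j=G\big((u_j^p-V_j^p)_+\big)+H_j,\qquad N_j=G\big((u_j^p-V_j^p)_-\big),$$
where $H_j$ is given by Lemma 2. The function $P_j$ is superharmonic in $B_2$, and $P_j\ge\delta_j$.

By (6) and (7), for large $j$,
$$|w_j+N_j-P_j|\le\tfrac14\delta_j+C\varepsilon_j^a\le\tfrac12\delta_j.$$
Therefore
$$\tfrac12P_j\le w_j+N_j\le\tfrac32P_j\qquad\text{in }B_2\setminus\Lambda_j. \tag{9}$$

Extend $(w_j)_-$ by zero outside $B_2\setminus\Lambda_j$. Define $g_j:S^n\to[0,1]$ by $g_j\circ\pi_{V_j}=(w_j)_-/V_j$, with value zero at the omitted pole. Put $\sigma_j=\sup g_j$.

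By convexity, $(u_j^p-V_j^p)_-\le pV_j^{p-1}(w_j)_-$. Thus (9), the bound $G\le I$, and (4) give
$$(w_j)_-\le N_j\le pV_j\,(Tg_j)\circ\pi_{V_j}\le p\sigma_jV_j\qquad\text{in }B_2\setminus\Lambda_j. \tag{10}$$
In particular,
$$g_j\le pTg_j\qquad\text{on }S^n. \tag{11}$$

Evaluate (9) at $\xi_j$ and use (8) and (10):
$$0<P_j(\xi_j)\le2N_j(\xi_j)\le2p\alpha\,\sigma_j\varepsilon_j^{-a}.$$
Hence $\sigma_j>0$. By (9), $|w_j|\le N_j+\frac32P_j$. The mean value inequality for $P_j$, together with (10), now gives
$$\operatorname{avg}_{B_r(\xi_j)}|w_j|\le4p\alpha\,\sigma_j\varepsilon_j^{-a}\qquad(0<r<\tfrac12). \tag{12}$$

**Step 3: linearization.** Let $\phi_j(y)=\sigma_j^{-1}\varepsilon_j^aw_j(\xi_j+\varepsilon_jy)$. By (7), on each fixed ball and for large $j$,
$$(-\Delta)^m\phi_j=b_j\phi_j,\qquad b_j\to pU^{p-1}\ \text{ uniformly}.$$
By (12), $\operatorname{avg}_{B_R}|\phi_j|\le4p\alpha$ for $R<1/(2\varepsilon_j)$. By (F3), a subsequence converges in $C^1_{\rm loc}(\mathbb R^n)$. In view of (8), the limit satisfies the hypotheses of Lemma 1, so it is zero.

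On each fixed ball, $(g_j/\sigma_j)\circ\pi=(\phi_j)_-/U$ for large $j$. Hence $g_j/\sigma_j\to0$ almost everywhere on $S^n$. These functions take values in $[0,1]$, so they tend to zero in $L^n(S^n)$. But (11) gives
$$1=\sup(g_j/\sigma_j)\le p\|T(g_j/\sigma_j)\|_\infty\le C\|g_j/\sigma_j\|_{L^n}\to0.$$
This contradiction proves Theorem A. ∎

## 4. Proof of Theorem B

It suffices to show that each $z\in\Lambda$ has a neighbourhood in which, off $\Lambda$,
$$u\ge\delta>0,\qquad(-\Delta)^su\ge-M\quad(1\le s\le m-1) \tag{13}$$
for some constants $\delta$ and $M$, and that $\Lambda$ is polar in case 2.

Indeed, take $r\le1$ so small that (13) holds in $B_{2r}(z)\setminus\Lambda$ and $r^2M\le c_0\delta$. Then $r^au(z+r\,\cdot)$ satisfies (2), with $r^a\delta$ in place of $\delta$. Theorem A gives
$$u(x)\le C_0\big(d(x,\Lambda)^{-a}+r^{-2a}\delta^{-1}\big)\qquad\text{in }B_r(z)\setminus\Lambda. \tag{14}$$
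Finitely many such balls cover $\Lambda$, and the conclusion follows.

**Case 1.** By (F2), $u$ extends superharmonically near $z$. The extension is lower semicontinuous, and it is positive by the minimum principle. So (13) holds with $M=0$.

**Case 2.** We use two consequences of $C_{2m,p'}(\Lambda)=0$ from [AH, §§3.3 and 5.1]. First, $\dim_H\Lambda\le a<n-2$, so $\Lambda$ is polar. Second, there are $\chi_k\in C_c^\infty(\mathbb R^n)$ with
$$0\le\chi_k\le1,\qquad\chi_k=1\text{ near }\Lambda,\qquad\|\chi_k\|_{W^{2m,p'}}\to0.$$
We may assume that $\chi_k\to0$ almost everywhere.

Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, and let $\eta_k=\zeta(1-\chi_k)$. The chain rule and Young's inequality give
$$|(-\Delta)^m(\eta_k^n)|\le C\eta_k^{n-2m}\sum_{i=1}^{2m}|\nabla^i\eta_k|^{2m/i}.$$
The functions $\eta_k$ are bounded in $W^{2m,p'}\cap L^\infty$. By the Gagliardo–Nirenberg inequality, the sum on the right is bounded in $L^{p'}$. Test (1) with $\eta_k^n$. Since $(n-2m)p\ge n$, Hölder's inequality gives
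$$\int u^p\eta_k^n\le C\Big(\int u^p\eta_k^n\Big)^{1/p}.$$
By Fatou's lemma, $u\in L^p_{\rm loc}(\Omega)$.

Now test (1) with $\varphi(1-\chi_k)$, where $\varphi\in C_c^\infty(\Omega)$, and let $k\to\infty$. This shows that (1) holds in the sense of distributions in all of $\Omega$. On a ball $D\Subset\Omega$ centred at $z$, we therefore have $u=I(u^p\mathbf 1_D)+h$, where $h$ is polyharmonic and hence smooth in $D$. Consequently $(-\Delta)^su\ge(-\Delta)^sh$ in $D\setminus\Lambda$ for $1\le s\le m-1$. Together with the assumed lower bound, this gives (13) on a smaller ball. ∎

## 5. A gluing construction

Fix $s\in\{1,m\}$ and put $\beta=n-2s\ge2a$. For a finite measure $\nu$, let
$$\Phi\nu(x)=\int|x-z|^{-\beta}\,d\nu(z).$$
Then $(-\Delta)^s\Phi\nu=0$ off the support of $\nu$.

Call points $z_1,\dots,z_N\in\mathbb R^n\setminus\{0\}$ *admissible* if there are a linear map $Y:\mathbb R^{n+1}\to\mathbb R^n$ and affine functions $c_l:\mathbb R^{n+1}\to\mathbb R$ with the following property. If
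$$h^\theta(z)=\sum_{l=1}^Nc_l(\theta)|z-z_l|^{-\beta},\qquad F(\theta)=\big(h^\theta(Y\theta),\,(\nabla h^\theta)(Y\theta)\big)\in\mathbb R^{n+1},$$
then $F(0)=0$ and $DF(0)$ is invertible.

**Lemma 3.** *Any three distinct nonzero points on a circle or line through the origin are admissible. Any hyperplane not containing the origin contains $n+1$ admissible points.*

*Proof.* Put $\zeta_l=z_l/|z_l|^2$ and $\varphi_l(z)=|z_l|^\beta|z-z_l|^{-\beta}$. Then
$$\varphi_l(z)=1+\beta\,z\cdot\zeta_l+\tfrac\beta2\big((\beta+2)(z\cdot\zeta_l)^2-|z|^2|\zeta_l|^2\big)+O(|z|^3).$$

In the first case, the inverted points are collinear. Write $\zeta_l=\zeta+t_le$, with $|e|=1$ and distinct $t_l$. Choose $b_1,b_2,b_3$ such that $\sum b_l=\sum b_lt_l=0$ and $\sum b_lt_l^2=1$. Then
$$\sum_lb_l\varphi_l(z)=\tfrac\beta2\big((\beta+2)(z\cdot e)^2-|z|^2\big)+O(|z|^3).$$
The Hessian $A$ of this function at $0$ is invertible. For $\theta=(\theta_0,\theta')$, take $Y\theta=\theta'$ and $h^\theta=\sum b_l\varphi_l+\theta_0\varphi_1$. Then $F(0)=0$, and $DF(0)\theta=(\theta_0,\ \beta\theta_0\zeta_1+A\theta')$ is invertible.

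In the second case, inversion maps the hyperplane onto a sphere minus a point. So we can choose $\zeta_1,\dots,\zeta_{n+1}$ affinely independent. Take $Y=0$ and $h^\theta=\sum_{l=1}^{n+1}\theta_{l-1}\varphi_l$. Then $F$ is linear, with independent columns $(1,\beta\zeta_l)$. ∎

Fix the constants
$$\gamma=\frac{a}{2pn},\qquad\tau=\frac{\gamma}{4n+12}.$$

**Proposition 4.** *Let $K$ be compact and let $z_1,\dots,z_N$ be admissible. Suppose there are points $x_j$, radii $r_j\to0$ and probability measures $\nu_{j,l}$ such that:*

- **(a)** *$x_j+r_j\operatorname{supp}\nu_{j,l}\subset K$, and $\operatorname{supp}\nu_{j,l}\to\{z_l\}$ in Hausdorff distance;*
- **(b)** *$\Phi\nu_{j,l}\le r_j^{-\tau}$ on $\mathbb R^n$;*
- **(c)** *$d(x_j,K)\ge4\rho r_j$ for some fixed $\rho>0$.*

*Then there is a solution $u\in C^\infty(\mathbb R^n\setminus K)$ satisfying (3). If $s=1$, it also satisfies (S).*

*Proof.* Pass to a subsequence with $r_1\le\frac12$ and $r_{j+1}\le r_j^2$. We use only indices $j\ge J$, where $J$ will be large. All constants $C$, and all terms $o(1)$ as $j\to\infty$, are uniform in $J$ and in the unknowns introduced below. Put
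$$t_j=r_j^\tau,\qquad\varepsilon_j=t_jr_j,\qquad A_j=t_j^{2n+4}.$$
Fix a closed ball $\Theta\subset\mathbb R^{n+1}$ centred at $0$, so small that
$$|Y\theta|\le\rho,\qquad\theta-DF(0)^{-1}F(\theta)\in\tfrac12\Theta\qquad\text{for all }\theta\in\Theta. \tag{15}$$

**Step 1: the potentials.** Let $h_j^\theta=\sum_lc_l(\theta)\Phi\nu_{j,l}$. By (a) and (c), the supports of the measures are uniformly bounded and lie outside $B_{4\rho}$. Using also (b), we have, uniformly in $\theta\in\Theta$,
$$h_j^\theta\to h^\theta\ \text{ in }C^2(\overline B_{2\rho}),\qquad|h_j^\theta(z)|\le Ct_j^{-1}(1+|z|)^{-2a}\ \text{ on }\mathbb R^n. \tag{16}$$
Define $k_j^\theta$ on the sphere by
$$k_j^\theta(\pi(y))=\frac{h_j^\theta(Y\theta+t_jy)}{U(y)}.$$
By (16),
$$|k_j^\theta|\le Ct_j^{-1-2a}\le Ct_j^{-n}. \tag{17}$$

Let $\kappa_0$ be as in (5), and let $\kappa_1=\int U^p\frac{2y_1^2}{1+|y|^2}\,dy>0$. Define
$$\mathcal M_jf=\Big(\frac1{\kappa_0}\int f\omega_0\,d\omega,\ \ \frac1{\kappa_1t_j}\int f\omega'\,d\omega\Big).$$
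We claim that
$$\mathcal M_jk_j^\theta=F(\theta)+o(1). \tag{18}$$
To see this, write
$$\int k_j^\theta\,\omega\,d\omega=\int h_j^\theta(Y\theta+t_jy)\,U(y)^p\,\pi(y)\,dy.$$
By (16), the region $|y|>\rho/t_j$ contributes $O(t_j^{2m-1})$ to the $\omega_0$ component and $O(t_j^{2m})$ to the $\omega'$ components. On $|y|\le\rho/t_j$, use Taylor's formula, parity, and $\int|y|U^p<\infty$. This region contributes, respectively,
$$\kappa_0h_j^\theta(Y\theta)+o(1)\qquad\text{and}\qquad t_j\kappa_1(\nabla h_j^\theta)(Y\theta)+o(t_j).$$
Together with (16), this proves (18).

**Step 2: the ansatz.** The unknown is a sequence $(\psi_j,\theta_j)_{j\ge J}$ in
$$X=\prod_{j\ge J}\Big(\{\psi\in C(S^n):\|\psi\|_\infty\le t_j^{n+3}\}\times\Theta\Big).$$
With the product topology, $X$ is a closed convex subset of a Fréchet space. Given an element of $X$, put
$$\xi_j=x_j+r_jY\theta_j,\qquad U_j=U_{\xi_j,\varepsilon_j},\qquad\pi_j=\pi_{U_j},\qquad g_j=\psi_j+A_jk_j^{\theta_j}.$$
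By (17), $|g_j|\le2t_j^{n+3}\le\frac12$ if $J$ is large. Define
$$u_j=U_j\,(1+g_j\circ\pi_j)=U_j\,(1+\psi_j\circ\pi_j)+H_j,$$
where
$$H_j(x)=A_j\varepsilon_j^{-a}\,h_j^{\theta_j}\Big(\frac{x-x_j}{r_j}\Big).$$
Then $\frac12U_j\le u_j\le\frac32U_j$ and $|H_j|\le U_j$. By (a), $(-\Delta)^sH_j=0$ off $K$.

Since $\|u_j\|_{L^p}\le C\varepsilon_j^{a/p}$, the series $u=\sum_{j\ge J}u_j$ converges in $L^p(\mathbb R^n)$, uniformly over $X$. Set
$$Q=\frac{u^p}{\sum_iu_i^p}\ge1,\qquad R_j=(1+g_j)^p\,(Q\circ\pi_j^{-1})-1-pg_j.$$
We will solve the system $u_j=I(u_j^pQ)+H_j$, $j\ge J$.

**Step 3: the error.** We claim that
$$\|R_j\|_{L^n(S^n)}\le Ct_j^{2n+6}. \tag{19}$$
For each $j$,
$$1\le Q^{1/p}\le\frac{\sum_iu_i}{\sup_iu_i}\le1+3\sum_{i\ne j}\min\{1,U_i/U_j\}.$$
Since $I$ is symmetric, $\int U_iU_j^p=\int U_jU_i^p$. For $i<j$, this integral is at most
$$\|U_i\|_\infty\int U_j^p\le C(\varepsilon_j/\varepsilon_i)^a\le Cr_j^{a/2}.$$
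Hence, for all $i\ne j$,
$$\int\min\{1,U_i/U_j\}^{pn}\,U_j^{p+1}\le\int U_iU_j^p\le Cr_{\max(i,j)}^{a/2}.$$
Minkowski's inequality and the rapid decay of $r_j$ give
$$\|Q^{1/p}\circ\pi_j^{-1}-1\|_{L^{pn}}\le C\Big(jr_j^\gamma+\sum_{i>j}r_i^\gamma\Big)\le Cr_j^{\gamma/2}=Ct_j^{2n+6}.$$
Since $(1+x)^p-1\le C(x+x^p)$ for $x\ge0$, we obtain $\|Q\circ\pi_j^{-1}-1\|_{L^n}\le Ct_j^{2n+6}$. Also
$$|(1+g_j)^p-1-pg_j|\le Cg_j^2\le Ct_j^{2n+6}.$$
This proves (19).

Put $f_j=pA_jk_j^{\theta_j}+R_j$. We have $|\mathcal M_jR_j|\le Ct_j^{-1}\|R_j\|_{L^n}\le Ct_jA_j$. So (17)–(19) give
$$\|f_j\|_{L^n}\le Ct_j^{n+4},\qquad(pA_j)^{-1}\mathcal M_jf_j=F(\theta_j)+o(1). \tag{20}$$

**Step 4: the fixed point.** Let $\Pi$ be the orthogonal projection onto spherical harmonics of degree one. It commutes with $T$. By (F4) and the Fredholm alternative, $1-pT+\Pi$ is invertible on $C(S^n)$. The bounded operator $L=(1-pT+\Pi)^{-1}(1-\Pi)$ satisfies $(1-pT)L=1-\Pi$.

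Define a map on $X$ by
$$\widetilde\psi_j=LTf_j,\qquad\widetilde\theta_j=\theta_j-DF(0)^{-1}(pA_j)^{-1}\mathcal M_jf_j.$$
By (15) and (20), it maps $X$ into $X$ if $J$ is large. Its image is relatively compact in each factor, because $T$ is compact. Hence its image is relatively compact in $X$.

To check continuity, take a convergent sequence in $X$. Each $u_i$ converges in $L^p(\mathbb R^n)$, by dominated convergence. The tails of the series are uniformly small, so $u$ converges in $L^p$ and $\sum_iu_i^p$ converges in $L^1$. Fix $j$. These convergences persist after composition with $y\mapsto\xi_j+\varepsilon_jy$, because translations act continuously on $L^p$ and $L^1$.

It follows that $g_j$, $A_jk_j^{\theta_j}=g_j-\psi_j$ and $Q\circ\pi_j^{-1}$ converge in measure on $S^n$, to the functions associated with the limit point. The same is then true of $f_j$. By the $L^n$ bound in (20), $f_j$ converges weakly in $L^n$. Therefore $Tf_j$ converges uniformly and $\mathcal M_jf_j$ converges. This proves continuity.

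The Schauder–Tychonoff theorem gives a fixed point. At this point $\mathcal M_jf_j=0$, that is, $\Pi f_j=0$. Hence $(1-pT)\psi_j=Tf_j$. Since $T1=1$,
$$1+\psi_j=T(1+pg_j+R_j)=T\big((1+g_j)^p\,(Q\circ\pi_j^{-1})\big).$$
By (4), this says $u_j=I(u_j^pQ)+H_j$. Summing over $j$ gives
$$u=I(u^p)+\sum_{j\ge J}H_j. \tag{21}$$

**Step 5: conclusion.** By (a), (c) and (15),
$$3\rho r_j\le d(\xi_j,K)\le Cr_j.$$
On any compact set disjoint from $K$, we thus have $U_j=O(\varepsilon_j^a)$. So $\sum u_j$ and $\sum H_j$ converge locally uniformly off $K$, and $(-\Delta)^s\sum H_j=0$ there.

By (21) and elliptic regularity, $u$ is a smooth solution in $\mathbb R^n\setminus K$. If $s=1$, then $\sum H_j$ is harmonic there, so
$$(-\Delta)^\ell u=I_{2m-2\ell}(u^p)>0\qquad(1\le\ell\le m-1).$$
Finally, $u\ge\frac12U_J$, and
$$d(\xi_j,K)^au(\xi_j)\ge\tfrac\alpha2(3\rho/t_j)^a\to\infty.$$
This proves (3). ∎

## 6. Proof of Theorem C

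We keep the notation of Section 5.

**Lemma 5.** *Suppose the compact set $\Lambda$ carries a nonzero positive measure $\mu$ with $\Phi\mu$ bounded. Then some compact set $K\subset\Lambda$ satisfies the hypotheses of Proposition 4.*

*Proof.* The measure $\mu$ has no atoms. So there are pairwise disjoint open balls $O_j$, each centred at a point of $\operatorname{supp}\mu$. Choose $\rho_j\le1/j$ such that $j\rho_j$ is smaller than the radius of $O_j$. Restrict $\mu$ to the concentric closed ball of radius $\rho_j$. Let $\mu_j$ be the multiple of this restriction for which $\sup\Phi\mu_j=1$.

*A ball with large mass.* For large $j$, some closed ball of radius $R_j\le\rho_j$ has $\mu_j$-measure at least $R_j^{\beta+\tau/2}$. Otherwise, for every $x$,
$$\Phi\mu_j(x)=\beta\int_0^\infty\mu_j(\overline B_r(x))\frac{dr}{r^{\beta+1}}\le\beta\int_0^\infty\min(r,\rho_j)^{\beta+\tau/2}\frac{dr}{r^{\beta+1}}=C\rho_j^{\tau/2},$$
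which contradicts the normalization.

*A ball in which the mass is spread out.* Since $\Phi\mu_j\le1$, we have $\mu_j(\overline B_r(x))\le r^\beta$. Thus
$$\sup\big\{r^{-\beta/2}\mu_j(\overline B_r(x)):\ x\in\mathbb R^n,\ 0<r\le R_j\big\}$$
is finite, and it is at least $R_j^{(\beta+\tau)/2}$. Choose a ball $D_j=\overline B_{r_j}(x_j')$, with $r_j\le R_j$, that attains at least half of this supremum. Then $\mu_j(D_j)\ge\frac12r_j^{\beta+\tau/2}$.

Let $\nu_j$ be the image of $\mu_j|_{D_j}/\mu_j(D_j)$ under $x\mapsto(x-x_j')/r_j$. It is a probability measure on $\overline B_1$, and
$$\Phi\nu_j\le2r_j^{-\tau/2},\qquad\nu_j(\overline B_t(z))\le2t^{\beta/2}\quad(z\in\mathbb R^n,\ 0<t\le1).$$

*Three pieces.* Along a subsequence, $\nu_j$ converges weakly to a probability measure. By the last bound, the limit has no atoms. Choose three distinct points $z_1',z_2',z_3'$ in its support. For each $t>0$, we have $\liminf_j\nu_j(B_t(z_l'))>0$. So we can choose $\eta_j\to0$ so slowly that, for large $j$,
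$$\nu_j(\overline B_{\eta_j}(z_l'))\ge2r_j^{\tau/2},\qquad l=1,2,3.$$
The normalized restrictions of $\nu_j$ to these three balls have potentials at most $r_j^{-\tau}$.

Let $z_*$ be a fourth point on the circle or line through $z_1',z_2',z_3'$. Put $z_l=z_l'-z_*$ and $x_j=x_j'+r_jz_*$. Let $\nu_{j,l}$ be the three normalized restrictions, translated by $-z_*$. The points $z_l$ are admissible by Lemma 3. Define
$$K_j=x_j+r_j\bigcup_{l=1}^3\operatorname{supp}\nu_{j,l}\subset\Lambda\cap O_j,\qquad K=\overline{\bigcup_jK_j}\subset\Lambda,$$
where $j$ runs over the large indices of the subsequence. Conditions (a) and (b) hold.

For large $j$, we have $B_{r_j}(x_j)\subset O_j$, because this ball lies within distance $(3+|z_*|)\rho_j$ of the centre of $O_j$. Also $K\cap O_j=K_j$, because the balls $O_j$ are open and disjoint. Hence, for large $j$,
$$d(x_j,K)\ge r_j\min\{1,\tfrac12|z_1|,\tfrac12|z_2|,\tfrac12|z_3|\}.$$
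This is (c). ∎

*Proof of Theorem C.* If $\Lambda$ is not polar, its equilibrium measure is nonzero and has bounded Newtonian potential. Lemma 5 and Proposition 4, with $s=1$, give the first assertion of part 1.

Next let $\Lambda$ be a closed embedded $C^1$ hypersurface, and take $s=1$. We may assume that $0\in\Lambda$, with tangent plane $e_n^\perp$. By Lemma 3, choose admissible points $z_1,\dots,z_{n+1}$ in the hyperplane $E=e_n+e_n^\perp$. Put $r_j=1/j$ and $x_j=-r_je_n$. Then $d(x_j,\Lambda)/r_j\to1$. Near each $z_l$, the set $(\Lambda-x_j)/r_j$ is a graph over $E$ whose height tends to zero.

Let $\nu_{j,l}$ be the lift to this graph of normalized Lebesgue measure on the disc in $E$ with centre $z_l$ and radius $1/\log j$. Projection onto $E$ does not increase distances. So, for large $j$,
$$\Phi\nu_{j,l}\le C(\log j)^{n-2}\le r_j^{-\tau}.$$
Proposition 4 therefore applies with $K=\Lambda$.

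Finally, suppose that $\dim_H\Lambda>n-2m$, and take $s=m$. Frostman's lemma gives a nonzero measure $\mu$ on $\Lambda$ with $\mu(B_r(x))\le r^{\beta'}$ for some $\beta'>\beta=n-2m$. Then $\Phi\mu$ is bounded. Lemma 5 and Proposition 4 give part 2. ∎

**Remark 6.** One cannot always take $K=\Lambda$ in Theorem C(1). Write $\varrho(x)=|x|-\frac14$. Let $\Lambda=\overline B_{1/4}\cup Z$, where $Z\subset B_{1/2}\setminus\overline B_{1/4}$ is countable and accumulates only on $\partial B_{1/4}$. Choose $Z$ so dense that $d(x,\Lambda)^a\le\varrho(x)^{2a+1}$ for small $\varrho(x)>0$.

A solution in $B_2\setminus\Lambda$ satisfying (S) extends superharmonically across $Z$. Comparison with a radial harmonic function gives $u\ge c\varrho$ in $B_1\setminus\Lambda$. Apply (14) to the polar set $Z$, in the ball centred at $x$ with $r=\varrho(x)/4$. For small $\varrho(x)$, this gives
$$u(x)\le C\big(d(x,\Lambda)^{-a}+\varrho(x)^{-2a-1}\big)\le C'd(x,\Lambda)^{-a}.$$
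So $\Lambda$ is good, although it is not polar.
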